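\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\title[Minimal models of flows with loops]{Refinement of observation in the presence of loops: minimal models and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\glob}{Glob}
\DeclareMathOperator{\map}{Map}

\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
We classify the flows with finitely many states up to weak S-homotopy and geometric subdivision, with no restriction on their loops. Each class contains a unique minimal model, which is a full subflow of every member of the class. For finite non-positively curved precubical sets, which include the programs synchronized by mutexes, the minimal model is computable and the equivalence is decidable. The proofs rest on a characterization of the geometric subdivisions by two adjoint functors.
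\end{abstract}

\maketitle

\tableofcontents

\section{Outline of the paper}

A \emph{higher dimensional automaton} (HDA) can be deformed in two ways which should leave its behaviour unchanged \cite{GG}. A \emph{spatial} deformation replaces the spaces of execution paths by weakly equivalent ones. A \emph{temporal} deformation, or \emph{refinement of observation}, subdivides the automaton and so makes more of its states visible. One would like to classify HDA up to these deformations, and to replace a large automaton by a smallest equivalent one.

In Gaucher's category of flows \cite{Flow}, the spatial deformations are the \emph{weak S-homotopy equivalences}. He models the temporal ones by the \emph{generalized T-homotopy equivalences}, which are generated by maps of finite bounded posets. These preserve the branching and merging homologies \cite{T3} and the underlying homotopy type \cite{T4}. They account for the globular subdivisions \cite{Glob}, and the cubical analogue is announced in \cite{Chain}. However, maps of posets cannot describe subdivision exactly once loops are present. Every family of them either misses a cubical subdivision or makes an unreachable deadlock reachable (Proposition~\ref{nogo}).

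We therefore work with the subdivisions themselves. A \emph{geometric subdivision} adds to the states of a cubical set some of the centres of its cubes. Two flows are \emph{geometrically dihomotopic} if they are related by a finite zigzag of weak S-homotopy equivalences and geometric subdivisions. This relation identifies every full directed ball with the directed segment, and it is compatible with parallel composition. It preserves the initial states, the final states, and the spaces of execution paths between them. Our main result is a complete classification.

\begin{thmN}[Theorem~\ref{main}]
Every flow $X$ with finitely many states is geometrically dihomotopic to a flow $M(X)$, its \emph{minimal model}, with the following properties.
\begin{enumerate}
\item Up to weak S-homotopy, $M(X)$ is a full subflow of every flow which is geometrically dihomotopic to $X$.
\item Two flows $X$ and $Y$ with finitely many states are geometrically dihomotopic if and only if $M(X)$ and $M(Y)$ are weakly S-homotopy equivalent.
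\end{enumerate}
\end{thmN}

The classification is effective for an important class of automata. Programs whose only synchronization primitives are mutexes give non-positively curved precubical sets \cite{GM}. When such a program has loops, it has infinitely many classes of executions.

\begin{thmN}[Theorem~\ref{algo}]
The minimal model of a finite non-positively curved precubical set is computable. It is decidable whether two such precubical sets are geometrically dihomotopic.
\end{thmN}

Loops have been the main obstacle to results of this kind. The component categories of \cite{FRGH} and the stable components of Ziemia\'nski \cite{Zie} are designed for spaces without loops. Raussen's pair component categories \cite{Rau} allow loops, but they are invariants of a different kind, built from pairs of points. The closest earlier work is that of Grandis \cite{Gra}, continued by Bubenik \cite{Bub}. Grandis models a fundamental category by a full subcategory which is both reflective and coreflective, an \emph{injective model}. He obtains minimal ones from the least reflective and least coreflective subcategories when these exist, which already fails for the directed circle. Our \emph{refinements} are his notion with spaces of paths in place of sets. The same structure appears in \cite{Glob} as the \emph{connection maps} of a globular subdivision. We know of no earlier classification which allows arbitrary loops.

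Without loops, the minimal model is found by deleting states for as long as possible, like Stong's core of a finite space \cite{Sto}. With loops, the result of this procedure is not unique (Example~\ref{lex}). The remedy is to \emph{insert} states. Given two models of one automaton, we place a third between them, which embeds in both.

Section~\ref{sec:flows} translates flows and cubical sets into $\infty$-categories. Section~\ref{sec:ref} introduces the refinements, and Section~\ref{sec:geo} proves that they are exactly the geometric subdivisions. Section~\ref{sec:min} proves the first theorem, Section~\ref{sec:ex} gives criteria and examples, and Section~\ref{sec:algo} proves the second theorem. Section~\ref{sec:posets} contains the comparison with maps of posets. A calculation of pushouts is deferred to Appendix~\ref{app}.

\subsection*{Warning}
Geometric dihomotopy is not the relation generated by the generalized T-homotopy equivalences of \cite{T4}. As in \cite{Glob}, equivalence means the existence of a zigzag, and nothing is claimed about the categorical localization. A zigzag between two precubical sets may pass through flows which are not precubical.

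\section{Prerequisites and notations}

We use $\infty$-categories in the sense of \cite{HTT}. A simplicial set stands for the $\infty$-category which it presents in the Joyal model structure. Thus a pushout along a monomorphism is a pushout of $\infty$-categories. Posets and categories are identified with their nerves, and $[k]=\{0<\dots<k\}$. The mapping spaces of $C$ are written $C(a,b)$.

All subcategories are full. A subcategory is \emph{reflective} (resp.\ \emph{coreflective}) if its inclusion has a left (resp.\ right) adjoint. The $\infty$-category of arrows $C^{[1]}$ has source and target functors $s$ and $t$, and
\begin{equation}\label{arrows}
C^{[1]}(\theta,\theta')\simeq C(s\theta,s\theta')\times_{C(s\theta,t\theta')}C(t\theta,t\theta').
\end{equation}

Let $j:P\to P'$ be a map of simplicial sets. A \emph{reflection} for $j$ consists of a retraction $r$ and a homotopy $h:P'\times[1]\to P'$ from $\id$ to $jr$, such that $h\circ(j\times\id)$ and $r\circ h$ are stationary. These conditions are the triangle identities of an adjunction $r\dashv j$ whose counit is the identity. So $j$ is then fully faithful, with reflective image. \emph{Coreflections} are defined dually.

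\section{Reminder about flows and cubical sets}\label{sec:flows}

A \emph{flow} $X$ is a small topologically enriched category without identities. Its objects are called \emph{states}, and its morphisms are the \emph{execution paths}, forming spaces $\P_{a,b}X$. A \emph{weak S-homotopy equivalence} is a map which is bijective on states and a weak homotopy equivalence on each path space. A state is \emph{initial} (resp.\ \emph{final}) if no execution path ends (resp.\ starts) there. The flow is \emph{loopless} if every $\P_{a,a}X$ is empty. Adding identities freely gives a topological category $X_+$, which we regard as an $\infty$-category.

\begin{lem}\label{dict}
The assignment $X\mapsto X_+$ is a bijection from the flows, up to weak S-homotopy, to the small $\infty$-categories, up to equivalence, such that:
\begin{enumerate}
\item[(a)] if a composite $gf$ is invertible, then $f$ and $g$ are invertible;
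\item[(b)] every object has a contractible space of automorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $X_+$ satisfies (a) and (b). Conversely, represent an $\infty$-category satisfying them by a topological category $C$ whose mapping spaces are CW-complexes, with one object in each isomorphism class. By (a), the components of non-invertible morphisms form a flow $X$. By (b), the functor $X_+\to C$ is an equivalence.

If $X_+$ and $Y_+$ are equivalent, there are Dwyer--Kan equivalences $X_+\leftarrow C\to Y_+$ with $C$ as above. They are bijective on objects, and they preserve and reflect invertibility. So they restrict to weak S-homotopy equivalences on the non-invertible components.
\end{proof}

From now on, a \emph{flow} is a small $\infty$-category satisfying (a) and (b), a \emph{state} is an isomorphism class of objects, and $\simeq$ means weak S-homotopy equivalence. Functors between flows may send execution paths to identities. Every full subcategory of a flow is a flow, called a \emph{full subflow}.

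Our cubical sets have faces and degeneracies. Their geometric product is written $\otimes$. For $k=1,2$, let $T_k$ be the colimit-preserving functor from cubical sets to simplicial sets with $T_k\square^n=[k]^n$, the faces inserting $0$ or $k$. Both functors preserve monomorphisms and take $\otimes$ to $\times$. The functor $T_1$ is the triangulation. We use the following result once.

\begin{thm}[Doherty \cite{Doh}]\label{doh}
The functor $T_1$ and its right adjoint $U$ form a Quillen equivalence between the cubical Joyal model structure, whose cofibrations are the monomorphisms, and the Joyal model structure. In particular, $T_1UC\to C$ is an equivalence for every quasi-category $C$.
\end{thm}

The \emph{cubical subdivision} $\sd E$ of a cubical set $E$ cuts each $n$-cube into $2^n$ cubes. The natural map $T_1\sd E\to T_2E$ is bijective on vertices. On a cube it is a product of spine inclusions, so it is an equivalence for every $E$ by induction on the skeleta. Thus $T_2E$ describes the directed paths of the subdivision.

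A precubical set $K$ is regarded as a cubical set by adding degeneracies freely. Then $T_1K$ is a flow whose states are the vertices of $K$. Indeed, give the edge $x\leq y$ of $[1]^n$ the \emph{length} $\sum(y_i-x_i)$. Length is additive, and it is positive on every non-degenerate simplex of positive dimension. When the simplicial category of $T_1K$ is built one simplex at a time, cells are therefore attached only to paths of positive length. We call $T_1K$ \emph{the flow of $K$}. It is obtained by gluing the cubes $[1]^n$ up to homotopy, as in \cite{PA}. Its homotopy category is generated by the edges of $K$, with one relation for each square.

\section{Refinements}\label{sec:ref}

\begin{defn}
A \emph{refinement} is a fully faithful functor $C\to D$ which has a right adjoint $\ell$ and a left adjoint $u$. We also say that $D$ \emph{refines} $C$, and we write $\ell_C$ and $u_C$ when necessary.
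\end{defn}

In other words, every object $d$ of $D$ has \emph{roundings} $\ell d\to d\to ud$, with $\ell d$ and $ud$ in $C$, which induce equivalences
\[
C(c,\ell d)\simeq D(c,d),\qquad C(ud,c)\simeq D(d,c)\qquad(c\in C).
\]
One may think of $\ell d$ as the last old state before $d$, and of $ud$ as the first old state after it.

Refinements are stable under composition, under products (which model parallel composition) and under pushouts (Lemma~\ref{pushout}). If $D$ refines $C$, so does every subcategory between $C$ and $D$. The inclusion of $\{\widehat0<\widehat1\}$ in a bounded poset is a refinement. Since the \emph{full directed balls} of \cite{T4} are the finite bounded posets up to weak S-homotopy, each of them refines the directed segment.

The \emph{future link} of a state $x$ of a flow $X$ is the subcategory of $x\!\downarrow\!X$ spanned by the non-invertible morphisms. The \emph{past link} is dual. The links record the branching and the merging of execution paths at $x$. A state is \emph{critical} if the classifying space of one of its links is not contractible. Initial and final states are critical, since they have an empty link.

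\begin{prop}\label{inv}
Let $X\subset Y$ be a refinement of flows.
\begin{enumerate}
\item The classifying spaces of $X$ and $Y$ are homotopy equivalent, and the same free homotopy classes of loops are represented by endomorphisms in $X$ and in $Y$.
\item The flows $X$ and $Y$ have the same critical states, with homotopy equivalent links, and with the same path spaces between them.
\end{enumerate}
\end{prop}

\begin{proof}
A functor with an adjoint is a homotopy equivalence on classifying spaces, and an endomorphism $\gamma$ is freely homotopic to $u\gamma$. This proves (1).

Let $y$ be a state of $Y$. In its future link, the morphisms with target in $X$ form a reflective subcategory: the reflection of $y\to y'$ is $y\to y'\to uy'$, which is not invertible by (a). If $y\in X$, this subcategory is the future link of $y$ in $X$. If $y\notin X$, it has the initial object $y\to uy$. The past links are dual. Finally, $X$ is full in $Y$.
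\end{proof}

The classifying space of the flow of a precubical set is its geometric realization. There, a directed loop of positive length is never null-homotopic, because length defines a map to the circle $B\N$. So two precubical sets related by a zigzag of refinements have the same underlying homotopy type, and if one can run forever around a loop, so can the other.

\section{Geometric subdivisions}\label{sec:geo}

\begin{defn}
Let $E$ be a cubical set, and let $S$ be a set of vertices of $\sd E$ containing those of $E$. Let $E_S$ be the full subcategory of $T_2E$ spanned by $S$. If $E_S$ is a flow, the functor $T_1E\to E_S$ is called a \emph{geometric subdivision}. Two flows are \emph{geometrically dihomotopic}, written $X\sim Y$, if they are related by a finite zigzag of equivalences and geometric subdivisions.
\end{defn}

Here $T_1E\to T_2E$ is induced by the map $i:[1]\to[2]$ with image $\{0,2\}$. If $E$ is precubical, then so is $\sd E$, and every $S$ is allowed.

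\begin{thm}\label{geo}
Every geometric subdivision is a refinement. Conversely, every refinement of flows is equivalent to a geometric subdivision.
\end{thm}

\begin{proof}
The floor and ceiling maps $\ell,u:[2]\to[1]$ preserve the endpoints, so their powers commute with faces and degeneracies. Together with the inequalities $i\ell\leq\id\leq iu$, they induce a coreflection and a reflection for $T_1E\to T_2E$, naturally in $E$. This proves the first assertion.

Now let $X\subset Y$ be a refinement of flows, represented by quasi-categories with one vertex for each state. We proceed in three steps.

\emph{Step 1: the cubical set.} The functors $\ell,u:Y\to X$ are the left and right Kan extensions of $\id_X$. By \cite[\S4.3.2]{HTT}, they can be chosen equal to the identity on $X$, and there is a homotopy $Y\times[1]\to X$ from $\ell$ to $u$ which is stationary on $X$. Put $A=UX$ and $B=UY$. By Theorem~\ref{doh}, the pair $T_1A\subset T_1B$ is equivalent to $X\subset Y$. By adjunction, the homotopy gives a map $H:B\otimes\square^1\to A$ which is the projection on $A\otimes\square^1$.

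Write $(b,p,q)$ for the coordinates of $B\otimes\square^2$. Let $R\subset B\otimes\square^2$ be the union of $A\otimes\square^2$ and of the three sides $p=0$, $p=1$, $q=1$. Define
\[
E=A\sqcup_R(B\otimes\square^2),
\]
where $R\to A$ is the restriction of $(b,p,q)\mapsto H(b,p)$. All the vertices of $E$ lie in $A$. Pushing $q$ up to $1$ defines a retraction $T_1E\to T_1A$, and a homotopy which is stationary on $T_1A$. This homotopy is the identity at every vertex, so $T_1A\to T_1E$ is an equivalence.

\emph{Step 2: the new states.} In $[2]^2$, let $Q=\{0,2\}^2$, $m=(1,0)$ and $D=Q\cup\{m\}$. For a poset $P$, put
\[
\Sigma_P=T_1A\sqcup_{T_1A\times P}(T_1B\times P).
\]
Identifying $Q$ with $[1]^2$ gives a map $\Sigma_Q\to T_1E$. Let $G=T_1E\sqcup_{\Sigma_Q}\Sigma_D$. The inclusion $D\subset[2]^2$ induces a map $G\to T_2E$.

Let $\psi:[2]^2\to D$ fix $m$, and round up both coordinates of every other point. This map is an order-preserving retraction, and $\psi\geq\id$. On the three attached sides it agrees with $iu$ in each coordinate. So the natural reflections for $T_1A\to T_2A$ and $T_1B\to T_2B$, combined with $\psi$, are compatible with the attaching map. They define a reflection for $G\to T_2E$. Hence $G\simeq E_S$, where $S$ is the set of vertices of $G$.

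\emph{Step 3: the path spaces.} Apply Lemma~\ref{pushout} to the refinement $X\times P\subset Y\times P$ and to the projection $X\times P\to X$. It gives
\begin{equation}\label{sigma}
\Sigma_P\big((y,a),(z,b)\big)\simeq
\begin{cases}
Y(y,z)&\text{if }a\leq b,\\
X(uy,\ell z)&\text{otherwise.}
\end{cases}
\end{equation}
In the second case, the equivalence is composition with the roundings of $y$ and $z$.

The inclusion $Q\subset D$ has a coreflection and a reflection, sending $m$ to $m^-=(0,0)$ and to $m^+=(2,0)$. They pass to $\Sigma_Q\subset\Sigma_D$, which is therefore a refinement. By Lemma~\ref{pushout} and \eqref{sigma}, the space $G((y,m),(z,m))$ is the homotopy pushout of
\[
Y(y,z)\longleftarrow\Sigma_Q\big((y,m^+),(z,m^-)\big)\longrightarrow T_1E\big((y,m^+),(z,m^-)\big).
\]
The middle term is $X(uy,\ell z)$, since $m^+\not\leq m^-$. The composite $\Sigma_Q\to T_1E\simeq X$ is the identity on $X$. It is $u$ on $Y\times\{m^+\}$ and $\ell$ on $Y\times\{m^-\}$, so it inverts the two roundings involved in \eqref{sigma}. The right-hand map is thus an equivalence.

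It follows that $T_1B\times\{m\}\to G$ is fully faithful. It is bijective on vertices, and it extends $T_1A\to T_1E$. So $X\subset Y$ is equivalent to $T_1E\to E_S$.
\end{proof}

Thus $\sim$ is the equivalence relation generated by the refinements of flows. In particular, it has all the invariants of Proposition~\ref{inv}, and it is compatible with products.

\section{Existence and uniqueness of the minimal model}\label{sec:min}

\begin{lem}\label{amalg}
If two flows $Z_1$ and $Z_2$ refine $Y$, then $Z=Z_1\sqcup_YZ_2$ is a flow which refines both. Consequently, $X\sim Y$ if and only if some flow refines both $X$ and $Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{pushout}, $Z$ refines $Z_1$ and $Z_2$. Every object lies in one of them, so (b) holds. To prove (a), consider an invertible composite $z\to w\to z$. If $z$ and $w$ lie in the same $Z_k$, there is nothing to prove. Otherwise, we may suppose that $z\in Z_1$, $z\notin Y$ and $w\in Z_2$. The map $z\to w$ factors through $u_{Z_2}z$, which is $u_Yz$ by Lemma~\ref{pushout}. So $z$ is a retract of $u_Yz$ in the flow $Z_1$. Hence $z\in Y$, a contradiction.

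It follows that having a common refinement is a transitive relation. The last assertion then follows from Theorem~\ref{geo}.
\end{proof}

The next definition describes how states are inserted. Each arrow of a corridor is to be thought of as a new state placed at its midpoint.

\begin{defn}
A \emph{corridor} in a flow $Z$ is a subcategory $W\subset Z^{[1]}$ such that $s:W\to Z$ is fully faithful with reflective image, and $t:W\to Z$ is fully faithful with coreflective image.
\end{defn}

\begin{lem}\label{corridor}
If $W$ is a corridor in a flow $Z$, then $W$ is a flow and $W\sim Z$.
\end{lem}

\begin{proof}
The $\infty$-category $W$ is equivalent to the full subflow $sW$. Embed $Z$ in $Z^{[1]}$ by the identity arrows, and let $Z'$ be the subcategory of $Z^{[1]}$ spanned by $Z$ and $W$. It satisfies (a), because a morphism is invertible if and only if its two components are. It satisfies (b), because each object lies in $Z$ or in $W$. So $Z'$ is a flow.

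For $z\in Z$ and $w\in W$, formula \eqref{arrows} gives
\[
Z'(z,w)\simeq Z(z,sw),\qquad Z'(w,z)\simeq Z(tw,z).
\]
Fix $w$. As functors of $z$, these spaces are represented by $sw$ and corepresented by $tw$. So $Z'$ refines $Z$.

Now fix $z$. As a functor of $w$, the first space is corepresentable in $W$, because $s$ identifies $W$ with a reflective subcategory of $Z$. The second is representable in $W$, because $t$ identifies $W$ with a coreflective subcategory. So $Z'$ refines $W$.
\end{proof}

\begin{prop}\label{cross}
Let a flow $Z$ refine both $X$ and $Y$. Let $f:X\to Y$ be the restriction of $u_Y$, and let $g:Y\to X$ be the restriction of $\ell_X$. There are a reflective full subflow $B\subset X$ and a coreflective full subflow $A\subset Y$ such that $f$ and $g$ restrict to inverse equivalences between $B$ and $A$, and such that $B\sim Z$.
\end{prop}

\begin{proof}
The equivalences $Y(fx,y)\simeq Z(x,y)\simeq X(x,gy)$ show that $f$ is left adjoint to $g$. By the triangle identities, the composites
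\[
fx\to fgfx\to fx,\qquad gy\to gfgy\to gy
\]
are identities. Since $X$ and $Y$ are flows, all four arrows are invertible. In the usual terminology, the adjunction is idempotent.

Let $B$ consist of the states $x$ whose unit $x\to gfx$ is invertible, and $A$ of the states $y$ whose counit $fgy\to y$ is invertible. Then $g$ takes values in $B$, the functor $f$ takes values in $A$, and they restrict to inverse equivalences between $B$ and $A$. For $x\in X$ and $b\in B$, one has
\[
X(gfx,b)\simeq Y(fgfx,fb)\simeq Y(fx,fb)\simeq X(x,b).
\]
So $B$ is reflective in $X$, and therefore in $Z$. Dually, $A$ is coreflective in $Y$, and therefore in $Z$.

Let $W\subset Z^{[1]}$ be spanned by the roundings $\theta_b:b\to fb$, for $b\in B$. By \eqref{arrows},
\[
W(\theta_b,\theta_c)\simeq Z(b,c)\times_{Z(b,fc)}Z(fb,fc).
\]
The map $Z(fb,fc)\to Z(b,fc)$ is an equivalence, by the universal property of $\theta_b$. Hence $s:W\to B$ is an equivalence, and so is $t\simeq fs:W\to A$. Thus $W$ is a corridor, and $B\simeq W\sim Z$ by Lemma~\ref{corridor}.
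\end{proof}

\begin{defn}
A flow with finitely many states is \emph{minimal} if it is not geometrically dihomotopic to a flow with fewer states.
\end{defn}

\begin{thm}\label{main}
Every flow $X$ with finitely many states is geometrically dihomotopic to a minimal flow $M=M(X)$. Moreover:
\begin{enumerate}
\item Let $Y\sim X$ be any flow, and let $Z$ be a flow refining $Y$ and $M$. Then $\ell_Y$ embeds $M$ as a reflective full subflow of $Y$, and $u_Y$ embeds $M$ as a coreflective full subflow of $Y$.
\item The flow $M(X)$ is unique up to weak S-homotopy. If $Y$ has finitely many states, then $X\sim Y$ if and only if $M(X)\simeq M(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $M\sim X$ with the least possible number of states.

In (1), a flow $Z$ exists by Lemma~\ref{amalg}. Apply Proposition~\ref{cross} to the pair $(Y,M)$. It gives $B\subset Y$ and $A\subset M$ with $A\simeq B\sim M$. By minimality, $A$ contains all the states of $M$. So $\ell_Y$ is an equivalence from $M$ to the reflective subflow $B$. The same argument applied to the pair $(M,Y)$ gives the statement about $u_Y$.

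If $Y$ is minimal too, it has as many states as $M$, so these embeddings are equivalences. This proves (2).
\end{proof}

\begin{cor}
Let $X$ be a flow with finitely many states.
\begin{enumerate}
\item If $X$ is the flow of a precubical set $K$, then $M(X)$ is obtained from $X$ by inverting a set of edges of $K$.
\item If $X$ is loopless, there is a least full subflow which $X$ refines, and it is the minimal model.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $M=M(X)$ is reflective in $X$. So the reflector $X\to M$ is the localization at the morphisms which it inverts. In case (1), each morphism is a composite of edges, and by (a) it is inverted if and only if all of these edges are.

In case (2), $M$ is loopless, being a full subflow of $X$. Let $Z$ refine $X$ and $M$. The flow $Z\sqcup_XZ$ refines two copies of $M$, and rounding up from the first copy to the second is $\varphi=u_Mu_X$. By Theorem~\ref{main}, $\varphi$ permutes the states of $M$. For each state $m$ there are morphisms $m\to u_Xm\to\varphi m$. Since $M$ is finite and loopless, $\varphi m=m$ and their composite is invertible. So $m\in X$ by (a). Thus $M\subset X$ inside $Z$, and $X$ refines $M$. If $X$ refines $X'$, then so does $Z$, and the same argument gives $M\subset X'$.
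\end{proof}

\section{Two criteria and some examples}\label{sec:ex}

Call a flow \emph{cancellative} if it is an ordinary category in which every morphism is both a monomorphism and an epimorphism. For instance, let a group $\Gamma$ act freely on a poset $P$. The orbits of elements and the orbits of pairs $x\leq y$ are the objects and the morphisms of a cancellative flow $P/\Gamma$.

\begin{defn}
An \emph{admissible triple} in a cancellative flow $X$ consists of a reflective subflow $B$, a coreflective subflow $A$, and an isomorphism $\sigma:B\to A$ such that there exists a natural transformation from the inclusion $B\to X$ to the composite $B\xrightarrow{\sigma}A\to X$.
\end{defn}

\begin{prop}\label{crit}
Let $X$ be a flow with finitely many states.
\begin{enumerate}
\item Suppose that every functor $F:X\to X$ admitting a natural transformation $\id\to F$ is surjective on states. Then $X$ is minimal.
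\item Suppose that $X$ is cancellative. If $(B,A,\sigma)$ is admissible, then $B\sim X$. If moreover $B$ has the least possible number of states among admissible triples, then $B\simeq M(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ refine $X$ and $M=M(X)$. The functor $F=u_Xu_M:X\to X$ receives a natural transformation from the identity, and it factors through $M$. This proves (1).

Let $(B,A,\sigma)$ be admissible, with natural transformation $\theta$. A morphism $\theta_b\to\theta_c$ in $X^{[1]}$ is a pair $(p,q)$ with $q\theta_b=\theta_cp$. Since $\theta_b$ is an epimorphism, this equation means that $q=\sigma p$. So the arrows $\theta_b$ span a corridor isomorphic to $B$, and $B\sim X$ by Lemma~\ref{corridor}. Conversely, by Theorem~\ref{main}, the subflows $\ell_XM$ and $u_XM$ are part of an admissible triple, the natural transformation being $\ell_Xm\to m\to u_Xm$.
\end{proof}

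\begin{ex}[Directed tori]
Let $\Lambda_n=\{(x,y)\in\Z^2\mid x+y\equiv0\bmod n\}$, and let $K_n$ be the quotient of the square grid by $\Lambda_n$. Its flow is $\Z^2/\Lambda_n$, with $n$ states. Its underlying space is the torus. It has no critical state, since the future links are the directed poset $\N^2\setminus\{0\}$, and dually.

A functor $F$ with a natural transformation $\id\to F$ lifts to an order-preserving $\Lambda_n$-equivariant map $(F_1,F_2):\Z^2\to\Z^2$. The function $F_1(x,y)$ is non-decreasing and $n$-periodic in $y$, hence independent of $y$. Since $(1,-1)\in\Lambda_n$, it satisfies $F_1(x+1)=F_1(x)+1$. The same holds for $F_2$, so the lift is a translation. By Proposition~\ref{crit}, the flow of $K_n$ is minimal. The automata $K_n$ are therefore pairwise inequivalent, although neither the underlying homotopy type nor the links distinguish them.
\end{ex}

\begin{ex}[Deleting states is not enough]\label{lex}
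Order $P=\Z^2\times\{0,1\}$ lexicographically: $(p,i)\leq(q,j)$ if $p<q$ in the product order, or if $p=q$ and $i\leq j$. The flow $X=P/\Z^2$ has two states, $a$ at level $0$ and $b$ at level $1$.

The subflow $\{a\}$ is coreflective. It is not reflective, because $(p,1)$ has two minimal upper bounds at level $0$. Dually, $\{b\}$ is reflective but not coreflective. So $X$ refines no proper subflow. Nevertheless, $\sigma(p,1)=(p+(1,1),0)$ defines an admissible triple $(\{b\},\{a\},\sigma)$. Hence $M(X)$ is the monoid $\N^2$, with one state. In a common refinement of $X$ and $M(X)$, the process of deleting states can stop either at two states or at one.
\end{ex}

\begin{ex}[Adjoints are needed]
One could weaken the notion of refinement by asking only that the comma categories $y\!\downarrow\!X$ and $X\!\downarrow\!y$ be contractible. Uniqueness would then fail. Let $Z$ have two states $a$ and $b$, with
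\[
Z(a,a)=\N,\qquad Z(b,b)=\N\setminus\{1\},\qquad Z(a,b)=Z(b,a)=\N\setminus\{0,1\},
\]
composition being addition. For both $X=\{a\}$ and $X=\{b\}$, the comma categories are directed or codirected posets. But the monoids $\N$ and $\N\setminus\{1\}$ are not isomorphic.
\end{ex}

\section{Calculating the minimal model}\label{sec:algo}

There is no algorithm for arbitrary finite cell complexes of flows. Indeed, for a finite complex $V$, let $\glob(V)$ be the flow with two states and with path space $V$ from the first to the second. By Proposition~\ref{inv}, it is geometrically dihomotopic to the directed segment if and only if $V$ is contractible, which is undecidable.

In this section, $K$ is a finite precubical set of dimension $d$ which is \emph{non-positively curved}: the universal cover of each of its components is a CAT(0) cube complex. To simplify the notation we take $K$ connected, with universal cover $\widetilde K$; the arguments apply to each component. We use two standard facts \cite{Sag,AOS}.
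\begin{itemize}
\item An edge path of $\widetilde K$ is a geodesic if and only if it crosses no hyperplane twice.
\item Let $\HH(x,y)$ be the set of hyperplanes separating two vertices $x$ and $y$, with $h<h'$ if $h$ separates $x$ from $h'$. The map $z\mapsto\HH(x,z)$ is a bijection from the vertices lying on geodesics from $x$ to $y$ to the down-sets of $\HH(x,y)$. The cubes spanned by these vertices are given by a down-set together with a set of minimal elements of its complement. In particular, an antichain of $\HH(x,y)$ has at most $d$ elements.
\end{itemize}

Opposite edges of a square have the same orientation, so all the edges dual to a hyperplane cross it in the same direction. Hence directed edge paths are geodesics, and reachability is a partial order $P$ on the vertices of $\widetilde K$. If $x\leq y$, every geodesic from $x$ to $y$ is directed. The interval $[x,y]$ of $P$ is then the lattice of down-sets of $\HH(x,y)$.

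The statement of the next lemma about connected components of path spaces is in \cite{GM}. We include a proof of the whole.

\begin{lem}\label{discrete}
The flow of $K$ is equivalent to the cancellative flow $P/\pi_1K$.
\end{lem}

\begin{proof}
The path spaces of $T_1K$ are disjoint unions of path spaces of $T_1\widetilde K$. So it suffices to prove that $T_1\widetilde K\to P$ is an equivalence. The path space from $x$ to $y$ only involves simplices with vertices in $[x,y]$. We are thus reduced to the following claim. If $L(\HH)$ is the lattice of down-sets of a finite poset $\HH$, and if $N(\HH)\subset L(\HH)$ is the union of the nerves of its cubes, then this inclusion is an equivalence.

We use induction on the size of $\HH$, the empty case being trivial. Let $e$ be maximal in $\HH$. Put $\HH'=\HH\setminus\{e\}$ and $\HH''=\{h\mid h\not\leq e\}$. Identify $L(\HH'')$ with the down-sets of $\HH'$ which contain all the elements below $e$. Then
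\[
N(\HH)=N(\HH')\sqcup_{N(\HH'')\times\{0\}}\big(N(\HH'')\times[1]\big).
\]
By induction, this is equivalent to the mapping cylinder of $L(\HH'')\to L(\HH')$. The map $L(\HH)\to[1]$ which records the presence of $e$ is the Cartesian fibration classified by this functor. It is equivalent to the mapping cylinder by \cite[\S3.2.2]{HTT}.
\end{proof}

Write $X=P/\pi_1K$. Its morphisms are the directed edge paths of $K$ modulo the squares. There are finitely many paths of each length, and the relations preserve length. So equality and divisibility of morphisms are decidable. A functor out of $X$ is given by values on the vertices and the edges which respect the squares.

The only unbounded quantifier left in Proposition~\ref{crit} is the existence of a natural transformation. We bound it using the normal cube paths of Niblo and Reeves \cite{NR}. The idea is that of Gersten and Short's solution of the conjugacy problem in biautomatic groups \cite{GS}.

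\begin{lem}\label{nat}
Given functors $F,G:X\to X$, it is decidable whether there exists a natural transformation $F\to G$.
\end{lem}

\begin{proof}
Let $n$ bound the lengths of $Fe$ and $Ge$ for all edges $e$. Let $\mathcal F$ be the set of endofunctors which send every edge to a morphism of length at most $dn$. It is finite and computable. Make it a directed graph, with an arrow for each natural transformation whose components have length at most $d$. We show that a natural transformation $\theta:F\to G$ gives a path from $F$ to $G$ in this graph. The converse is clear, so this will prove the lemma.

The \emph{height} of an element of a finite poset is the largest size of a chain ending there. For $x\leq y$ in $P$, let $c_k(x,y)\in[x,y]$ be the down-set of elements of height at most $k$ in $\HH(x,y)$. This construction is equivariant. Applied to a lift of $\theta_v$, it gives a factorization $Fv\to F_kv\to Gv$ for each state $v$.

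Let $e:v\to v'$ be a morphism. Lift its naturality square to $P$, so that $x\leq y$ lifts $\theta_v$, the pair $x'\leq y'$ lifts $\theta_{v'}$, and $x\leq x'$ and $y\leq y'$ lift $Fe$ and $Ge$. Regard these vertices as down-sets of $\HH=\HH(x,y')$, so that $x=\varnothing$ and $y'=\HH$. Let $\hgt$ be the height in $\HH$, and $\hgt'$ the height in $\HH\setminus x'$. Then
\[
c_k(x,y)=\{h\in y\mid\hgt h\leq k\},\qquad c_k(x',y')=x'\cup\{h\notin x'\mid\hgt'h\leq k\}.
\]
Since $\hgt'\leq\hgt$, the first set is contained in the second. This defines $F_ke$. Since $P$ is a poset, $F_k$ is a functor, and we obtain natural transformations $F=F_0\to F_1\to\cdots$, with $F_k=G$ for large $k$. The set $c_{k+1}\setminus c_k$ is an antichain, so their components have length at most $d$.

It remains to see that $F_k\in\mathcal F$. Let $e$ be an edge, so that $x'$ and $\HH\setminus y$ have at most $n$ elements. Consider a chain $h_1<\dots<h_r$ in $c_k(x',y')\setminus c_k(x,y)$. If $h_1\notin y$, the whole chain lies in $\HH\setminus y$, and $r\leq n$. If $h_1\in y$, then $\hgt h_1>k$, and therefore
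\[
k+r\leq\hgt h_r\leq k+\operatorname{card}(x')\leq k+n.
\]
So the chains of this difference have at most $n$ elements, and its antichains have at most $d$. It is a union of $n$ antichains, whence $F_ke$ has length at most $dn$.
\end{proof}

\begin{thm}\label{algo}
There is an algorithm which, given a finite non-positively curved precubical set, computes a set of vertices spanning its minimal model. There is an algorithm which decides whether two such precubical sets are geometrically dihomotopic.
\end{thm}

\begin{proof}
\emph{Reflective subflows.} Let $B$ be a set of vertices. If $B$ is reflective, the unit $\eta_v:v\to rv$ is a shortest path from $v$ to $B$. So choose such a shortest path for each $v$, and reject $B$ if there is none. We claim that these paths are the units of a reflection if and only if, for each edge $e:v\to v'$, the morphism $\eta_{v'}e$ factors through $\eta_v$. The condition is clearly necessary. If it holds, every morphism from $v$ to $B$ factors through $\eta_v$, by induction on its length, and the factorization is unique by cancellation. Thus we can list the reflective subflows with their reflectors. Dually, we can list the coreflective ones.

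\emph{Isomorphisms.} Let $B$ be a reflective or coreflective subflow, with retraction $r:X\to B$. Call a non-identity morphism of $B$ an \emph{atom} if it is not a composite of two non-identity morphisms of $B$. Since length is additive, the atoms generate $B$. The morphisms $re$, for $e$ an edge, also generate $B$. So the atoms are among them, and can be listed.

An isomorphism from $B$ to another such subflow $B'$, possibly coming from another precubical set, is determined by a bijection on states and atoms. To test whether a given bijection extends to a functor, write each $re$ as a product of atoms, and send $e$ to the product of their images. The bijection extends if and only if this assignment respects the squares of $K$ and takes each atom, written as a path of $K$, to its prescribed image. Applying the test to the bijection and to its inverse, we can list all the isomorphisms $B\to B'$.

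\emph{Conclusion.} We can now list the triples $(B,A,\sigma)$ with $B$ reflective, $A$ coreflective and $\sigma:B\to A$ an isomorphism. Let $r$ be the reflector onto $B$, which is the identity on $B$. The triple is admissible if and only if there is a natural transformation $r\to\sigma r$ between endofunctors of $X$. This is decidable by Lemma~\ref{nat}. By Proposition~\ref{crit}, an admissible triple with $B$ smallest gives the minimal model.

The minimal models are ordinary categories. By Theorem~\ref{main}, two of our precubical sets are geometrically dihomotopic if and only if these categories are isomorphic, which we have seen to be decidable.
\end{proof}

\section{Comparison with generalized T-homotopy}\label{sec:posets}

In this section, flows are again taken in the strict sense. Let $\mathcal T$ be the class of injective order-preserving maps $f:P_1\to P_2$ of finite bounded posets which preserve the bottom and the top. A poset gives a flow with one path from $a$ to $b$ whenever $a<b$. For $\mathcal U\subset\mathcal T$, replace the maps of $\mathcal U$ by cofibrations between cofibrant flows, and take the retracts of transfinite compositions of their pushouts. With the weak S-homotopy equivalences, these generate an equivalence relation $\sim_{\mathcal U}$. The relation of \cite{T4} is $\sim_{\mathcal T}$. A map $f$ is \emph{order-reflecting} if $fa<fb$ implies $a<b$; these maps are singled out in \cite{Chain}.

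\begin{prop}\label{nogo}
Let $\mathcal U\subset\mathcal T$.
\begin{enumerate}
\item If some map of $\mathcal U$ is not order-reflecting, then $\sim_{\mathcal U}$ does not preserve the number of pairs (initial state, final state) joined by an execution path.
\item If every map of $\mathcal U$ is order-reflecting, then $\sim_{\mathcal U}$ does not identify the directed cylinder with its cubical subdivision.
\end{enumerate}
In particular, geometric dihomotopy is not of the form $\sim_{\mathcal U}$.
\end{prop}

\begin{proof}
Write $a\prec b$ if $\P_{a,b}X$ is non-empty. This defines a functor from flows to sets with a transitive relation. It inverts the weak S-homotopy equivalences. It preserves colimits, being left adjoint to the functor which puts one path from $a$ to $b$ whenever $a\prec b$.

(1) Let $f:P_1\to P_2$ be in $\mathcal U$, with $a\not\leq b$ and $fa<fb$. To the cofibrant flow of $P_1$, attach an edge $\alpha\to a$ and an edge $b\to\omega$, where $\alpha$ and $\omega$ are new states. The initial states are $\widehat0$ and $\alpha$, and the final states are $\widehat1$ and $\omega$. Three of the four pairs are joined by a path, the exception being $(\alpha,\omega)$. After the pushout along $f$, the initial and final states are the same, and all four pairs are joined.

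(2) Let $\rho(X)$ be the set of states $a$ with $a\prec a$, modulo mutual reachability. Consider a pushout $X\to Y$ along an order-reflecting map $P_1\to P_2$. The relation $\prec$ of $Y$ is generated by that of $X$ and by the order of $P_2$. A chain of generating relations which joins two old states through new states only comes from a chain of $P_2$ with ends in $P_1$. These ends are already related in $P_1$. So $\prec$ is unchanged on the old states. Every cycle of generating relations contains an old state, because $P_2$ has no cycle. Hence $\rho(X)\to\rho(Y)$ is bijective. This property passes to transfinite compositions and to retracts, so $\rho$ is an invariant of $\sim_{\mathcal U}$.

The directed cylinder is the product of a loop and an edge. For it, $\rho$ has two elements, the boundary circles. For its cubical subdivision, $\rho$ has three.

The last assertion follows from Proposition~\ref{inv} and from the definition of $\sim$.
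\end{proof}

\section{Conclusion}

Up to spatial deformation and geometric subdivision, a finite HDA has one smallest model, whether or not it has loops, and this model determines its class. For programs synchronized by mutexes, it can be computed. Two questions remain. We have not studied the complexity of the algorithm. We also do not know whether there is a canonical form, in the presence of loops, for the coarser relation generated by the geometric subdivisions together with all the order-reflecting maps of $\mathcal T$.

\appendix

\section{Pushouts of refinements}\label{app}

The following lemma is a special case of the description by Haine, Ramzi and Steinebrunner of pushouts along fully faithful functors \cite{HRS}. The adjoints make a short direct proof possible.

\begin{lem}\label{pushout}
Let $i:C\to D$ be a refinement of small $\infty$-categories, let $\phi:C\to C'$ be any functor, and let $D'=C'\sqcup_CD$. Then $C'\to D'$ is a refinement, and $D\to D'$ preserves the roundings. For $d,e\in D$, there is a homotopy pushout square
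\[
\xymatrix{
C(ud,\ell e)\ar[r]\ar[d]&D(d,e)\ar[d]\\
C'(\phi ud,\phi\ell e)\ar[r]&D'(d,e).}
\]
\end{lem}

\begin{proof}
A functor from $D'$ to spaces is a pair $(H,H')$ of functors on $D$ and $C'$, together with an equivalence $Hi\simeq H'\phi$. Left Kan extension along $i$ is composition with $\ell$. So for any functor $G'$ on $C'$,
\[
\map\big((G'\phi\ell,G'),(H,H')\big)\simeq\map(G',H').
\]
Take $G'=C'(c,-)$. By the Yoneda lemma, the pair $(G'\phi\ell,G')$ is $D'(c,-)$. Hence $C'\to D'$ is fully faithful, and $D'(c,e)\simeq C'(c,\phi\ell e)$ for $e\in D$. Every object of $D'$ comes from $C'$ or from $D$. With the dual statement, this proves the first two assertions.

Now fix $d\in D$. Put $G'=C'(\phi ud,-)$, and let $G$ be the pushout of
\[
D(d,-)\longleftarrow C(ud,\ell-)\longrightarrow G'\phi\ell.
\]
The left-hand map is an equivalence on $C$, so $(G,G')$ is a functor on $D'$. One has $\map(G,H)\simeq H(d)\times_{H(ud)}\map(G'\phi,Hi)$. Therefore
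\[
\map\big((G,G'),(H,H')\big)\simeq H(d)\times_{H(ud)}H'(\phi ud)\simeq H(d).
\]
So $(G,G')$ is $D'(d,-)$, and evaluating at $e$ gives the square.
\end{proof}

\end{document}
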